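# $B_s^*BK$ vertex from a position-space QCD sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling constant of the $B_s^*BK$ vertex is calculated with a sum rule in which both heavy mesons stay on shell and no form factor is fitted or extrapolated. The divergence of the axial current is expanded at short distance from the heavy quark and matched to its spectral representation in the kaon channel. This gives an identity between the on-shell coupling and the axial charge, with an explicit continuum kernel that is small above 1.2 GeV and decays at large mass. The expansion also shows that the kaon off-shell form factor falls as $1/Q^2$, up to logarithms, and fixes its coefficient. We find that the coupling exceeds its Goldberger–Treiman value by a factor $1.26\pm0.06$. With the lattice axial charge, $g_{B_s^*BK}=47.5\pm3.9$ for the amplitude $g\,\epsilon\cdot p_K$. In the normalization of earlier three-point sum rules this is $23.8\pm1.9$, to be compared with $10.6\pm1.7$.

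## I. Introduction

The $B_s^*BK$ coupling sets the residue of the $B_s^*$ pole in the $B\to K$ vector form factor. It also enters hadronic models of the excited $B_s$ mesons [1]. Since the decay $B_s^*\to BK$ is kinematically closed, the coupling has to be calculated.

Cerqueira, Osório Rodrigues and Bracco [2] computed off-shell form factors of this vertex with three-point sum rules, fitted them with Gaussians and monopoles, and extrapolated the fits to the pole. Related calculations are found in Ref. [3]. The result of Ref. [2], $10.6\pm1.7$, multiplies $\epsilon\cdot(p_B-p_K)$. We write the amplitude as $g\,\epsilon\cdot p_K$, so that it corresponds to $g=21.2\pm3.4$.

The most precise published value known to us is $33.3^{+4.0}_{-3.7}$, from a Dyson–Schwinger model [4]. Light-cone sum rules have reached next-to-leading order for the pion vertices [5,6]. They require duality in two heavy channels, and they give $g_{D^*D\pi}=14.1^{+1.3}_{-1.2}$ [5], below the measured $16.8\pm0.2$.

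Lattice QCD determines the axial charge of heavy mesons accurately [7,8]. For the pion, the Goldberger–Treiman relation turns this charge into the coupling. For the kaon the correction to that relation is large, and we have found no calculation of it for heavy mesons.

For baryons, the correction has been studied with excited pseudoscalar poles [9], with kernels that suppress those poles [10], and with superconvergence relations [11]. We borrow these ideas, together with the spatial densities of static mesons studied in Ref. [12]. The new elements are the short-distance expansion of the pseudoscalar density and a sum rule that uses it at finite distance, which makes the kernel decay at large mass.

Section II derives the sum rule, with the OPE side in II.A and the phenomenological side in II.B. Section III gives the results. Section IV estimates the uncertainties and compares with other determinations.

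## II. The sum rule for the $B_s^*BK$ vertex

We place a static $\bar b$ quark at the origin and restore the $1/m_b$ correction in Sec. III. The ground-state doublets $H_u$ and $H_s$ are normalized to unity and differ in mass by $\delta$. The current and its divergence are

$$A^\mu=\bar s\gamma^\mu\gamma_5u,\qquad \mathcal P=\partial_\mu A^\mu=(m_s+m_u)\,\bar s\,i\gamma_5u .\tag{1}$$

Rotations, parity and heavy-quark spin symmetry allow one structure,

$$\langle H_s|\mathcal P(\mathbf x)|H_u\rangle=-\,\boldsymbol\sigma\cdot\hat{\mathbf x}\;\frac{y(r)}{4\pi r^2},\tag{2}$$

where $\boldsymbol\sigma$ acts on the light spin and $r=|\mathbf x|$. The Fourier transform of Eq. (2) is $i\,\boldsymbol\sigma\cdot\mathbf q\,D(t)$, with

$$D(t)=\frac1q\int_0^\infty dr\,y(r)\,j_1(qr),\qquad q=|\mathbf q|,\qquad t=\delta^2-q^2=-Q^2 .\tag{3}$$

We define $\hat g_A=D(0)$. For equal quark masses $\mathcal P=\nabla\cdot\mathbf A$ between these states. Multiplying by $x^i$ and integrating by parts gives

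$$\int d^3x\,\langle A^i(\mathbf x)\rangle=\frac{\sigma^i}{3}\int_0^\infty dr\,r\,y(r)=\hat g_A\,\sigma^i .\tag{4}$$

Thus $\hat g_A$ is the axial charge computed on the lattice.

The kaon off-shell form factor, defined as in Ref. [2] through the pseudoscalar current, is

$$g^{(K)}(Q^2)=\frac{2\sqrt{M_BM_{B_s^*}}}{f_K}\left(1+\frac{Q^2}{m_K^2}\right)D(-Q^2),\qquad g=g^{(K)}(-m_K^2).\tag{5}$$

### A. The OPE side

For $r\to0$, the density $\bar s\,i\gamma_5u(\mathbf x)$ can be expanded in local operators on the heavy-quark line. Each operator must turn a $u$ quark into an $s$ quark, so its dimension is at least three. The density also has dimension three. Its coefficients therefore contain no inverse power of $r$ and no contact term, and to all orders in $\alpha_s$

$$y(r)=O(r^2)\quad\text{up to logarithms.}\tag{6}$$

At order $\alpha_s^0$ the expansion is the Taylor series about the origin. Parity removes its even terms from Eq. (2).

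At order $\alpha_s$, one gluon can connect a light quark to the static line. The quark then feels the potential $\alpha_sT^aT_h^a/r$, where $T_h^a$ is the color charge of the source. The most singular part of the Dirac equation is

$$-i\boldsymbol\alpha\cdot\nabla\,\delta u=-\frac{\alpha_sT^aT^a_h}{r}\,u(0).$$

Since $(\boldsymbol\alpha\cdot\nabla)(\boldsymbol\alpha\cdot\hat{\mathbf x})=2/r$, its solution is

$$\delta u=-\frac i2\,\alpha_sT^aT_h^a\;\boldsymbol\alpha\cdot\hat{\mathbf x}\;u(0).$$

The $s$ field receives the same correction. The two contributions to the density are equal, because $\boldsymbol\alpha$ anticommutes with $\gamma^0\gamma_5$. With $\boldsymbol\Sigma=\gamma_5\boldsymbol\alpha$,

$$\bar s\,i\gamma_5u(\mathbf x)=\bar s\,i\gamma_5u(0)+\alpha_s\,\hat x^i\,(\bar s\,\Sigma^iT^au)(0)\,T_h^a+\mathbf x\cdot\nabla(\bar s\,i\gamma_5u)(0)+\dots\tag{7}$$

We write the matrix element of the second operator as

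$$\langle(\bar s\,\Sigma^iT^au)\,T_h^a\rangle=-C_F\,n\,\mathcal B\,\sigma^i,\qquad n=\frac{f_Bf_{B_s}\sqrt{M_BM_{B_s}}}{12}.\tag{8}$$

Vacuum saturation gives $\mathcal B=1$. Sum rules for heavy-light four-quark operators find deviations from saturation of a few percent at $\mu=1.5$ GeV [13].

Equations (7) and (8) give $y\to4\pi(m_s+m_u)\,C_F\alpha_s\,n\mathcal B\,r^2$. We insert this in Eq. (3) and use the Abel-summed integral $\int_0^\infty x^2j_1(x)\,dx=2$. For $\Lambda_{\rm QCD}\ll Q\ll m_b$, the leading term is

$$D(-Q^2)\simeq\frac{8\pi}{9}\,\alpha_s\,(m_s+m_u)\,\frac{f_Bf_{B_s}\sqrt{M_BM_{B_s}}\;\mathcal B}{Q^4}.\tag{9}$$

By Eq. (5), $g^{(K)}$ falls as $1/Q^2$. It cannot have a Gaussian or exponential tail.

For the next powers of $r$ we use vacuum saturation and drop operators that contain the gluon field strength. The heavy-quark equation of motion then sets the light-quark energy equal to $\bar\Lambda$ [14]. The expansion is generated by the spinor $(G\chi,\;i\Phi\,\boldsymbol\sigma\cdot\hat{\mathbf x}\,\chi)$, which obeys

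$$G'=-\left(\bar\Lambda+\frac ar\right)\Phi,\qquad \Phi'+\frac{2\Phi}{r}=\left(\bar\Lambda+\frac ar\right)G,\qquad a=C_F\alpha_s .\tag{10}$$

To first order in $a$, the regular solution is

$$G=1-\tfrac56a\bar\Lambda r-\tfrac16\bar\Lambda^2r^2+\dots,\qquad 
\Phi=\tfrac a2+\tfrac13\bar\Lambda r-\tfrac14a\bar\Lambda^2r^2-\tfrac1{30}\bar\Lambda^3r^3+\dots$$

For the strange quark, the term linear in $r$ contains $\bar\Lambda_s-m_s\simeq\bar\Lambda$. We neglect the strange mass in the higher terms. The density is $-2nG\Phi\,\boldsymbol\sigma\cdot\hat{\mathbf x}$, so

$$y^{\rm OPE}(r)=4\pi(m_s+m_u)\,n\,r^2\left[a+\frac23\bar\Lambda r-\frac{11}{9}a\bar\Lambda^2r^2-\frac{8}{45}\bar\Lambda^3r^3\right].\tag{11}$$

Each power of $r$ is kept at its first nonvanishing order in $\alpha_s$. The first term reproduces Eqs. (7) and (8).

### B. The phenomenological side

By Eq. (9), $D$ obeys an unsubtracted dispersion relation:

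$$D(t)=\hat g_K\,m_K^2\left[\frac1{m_K^2-t}+\int dt'\,\frac{\rho(t')}{t'-t}\right],\qquad \hat g_K=\frac{f_K\,g}{2\sqrt{M_BM_{B_s^*}}}.\tag{12}$$

The cut begins at $(m_K+2m_\pi)^2$, up to a shift of order $\delta^2$. The density $\rho$ is measured in units of the kaon residue, and its sign is not fixed.

Let $Y(z)=(1+z)e^{-z}$. The integral $\int_0^\infty dr\,Y(\kappa r)j_1(qr)=q/(\kappa^2+q^2)$ inverts Eq. (3):

$$y(r)=\hat g_K\,m_K^2\left[Y(\kappa_Kr)+\int dt\,\rho(t)\,Y(\kappa r)\right],\tag{13}$$

where $\kappa^2=t-\delta^2$ and $\kappa_K^2=m_K^2-\delta^2$. At $r=0$, Eq. (6) gives the superconvergence relation

$$1+\int dt\,\rho(t)=0 .\tag{14}$$

To remove the continuum, we subtract from $\hat g_A$ a quantity that involves $y$ only at short distance. For a radius $r_0$ and constants $c_0,c_1$, define

$$L[y]=\frac13\int_0^{r_0}dr\,r\,y(r)+r_0^2\left[c_0\,y(r_0)+c_1r_0\,y'(r_0)\right].\tag{15}$$

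On a single term $Y(\kappa r)$, with $z=\kappa r_0$, this functional gives

$$\ell(t)=\frac{1-e^{-z}(1+z+z^2/3)}{\kappa^2}+r_0^2\,e^{-z}\left[c_0(1+z)-c_1z^2\right].\tag{16}$$

We apply $L$ to Eq. (13) and subtract the result from Eq. (12) at $t=0$. This yields the sum rule

$$\boxed{\;\hat g_K\left[1+\int dt\,\rho(t)\,w(t)\right]=\frac{\hat g_A-L[y]}{N}\;}\tag{17}$$

with

$$N=1-m_K^2\,\ell(m_K^2),\qquad w(t)=\frac{m_K^2}{N}\left[\frac1t-\ell(t)\right].\tag{18}$$

Equation (17) is exact in the static limit for any $r_0,c_0,c_1$ with $N\neq0$. It does not use the approximations made in Eq. (11).

The kernel can be written as

$$w(t)=\frac{m_K^2}{N}\left\{r_0^2\,e^{-z}\left[\frac{1+z}{z^2}+\frac13-c_0(1+z)+c_1z^2\right]-\frac{\delta^2}{t\,\kappa^2}\right\}.\tag{19}$$

The last term in braces is very small, and the first decays exponentially with the mass. We fix $c_0$ and $c_1$ by making the square bracket vanish at the $K(1460)$ and the $K(1830)$.

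In the limit $r_0\to0$, Eq. (17) becomes a finite-energy sum rule with a polynomial weight. Its kernel then grows at large $t$. Working at finite $r_0$ avoids this growth.

## III. Results and discussion

Table I lists the parameters [15]. The quark masses and $\alpha_s$ refer to $\mu=1.5$ GeV.

**Table I.** Parameters used. Dimensionful entries are in GeV.

| $M_B$ | $M_{B_s}$ | $M_{B_s^*}$ | $m_K$ | $\delta$ | $f_K$ | $f_B$ | $f_{B_s}$ | $m_s+m_u$ | $\alpha_s$ | $\bar\Lambda$ |
|---|---|---|---|---|---|---|---|---|---|---|
| 5.279 | 5.367 | 5.415 | 0.4937 | 0.0874 | 0.1557 | 0.190 | 0.230 | 0.106 | 0.35 | 0.5 |

### A. The axial charge

Hermitian conjugation and time reversal imply that $y(r)$, and hence $\hat g_A$, is symmetric in the two valence masses. At first order in the quark masses there is therefore no term in $m_s-m_u$:

$$\hat g_A=\hat g_0+b_v\,\frac{m_s+m_u}{2}+b_s\,m_{\rm sea}+\dots\tag{20}$$

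The valence term is reproduced by a simulation with degenerate quarks and $m_\pi=m_K$.

The ALPHA collaboration has a two-flavor ensemble at $m_\pi=495$ MeV, on which $\hat g=0.556(5)$ [7]. Their linear and logarithmic chiral extrapolations, anchored on their data and evaluated at the physical pion mass, give $0.516$ and $0.50$. We use $0.51$ there.

The value $0.556$ has the correct valence masses, and $0.51$ has the correct light sea masses. If $b_v$ and $b_s$ have the same sign, $\hat g_A$ lies between the two. We take the midpoint, with the half-width $0.023$ as an error. We add $0.016$ (3%) for the dynamical strange quark, higher mass terms and lattice errors:

$$\hat g_A=0.533\pm0.028 .\tag{21}$$

This total is consistent with Ref. [7], which finds no sea-quark effect at the 5% level.

### B. $K$ off-shell form factor and coupling constant

We choose $r_0=1\ {\rm GeV}^{-1}\simeq0.2$ fm and place the zeros at $\kappa=1.48$ and $1.87$ GeV. The two conditions are

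$$2.48\,c_0-2.1904\,c_1=1.4655,\qquad 2.87\,c_0-3.4969\,c_1=1.1541,$$

so $c_0=1.0885$ and $c_1=0.5634$. With $\kappa_K=0.4859$ GeV,

$$\ell(m_K^2)=(0.1590+0.9131)\ {\rm GeV}^{-2},\qquad N=0.7387 .\tag{22}$$

Table II shows the kernel. It equals one at the kaon pole and stays below $0.03$ in magnitude above $1.2$ GeV.

**Table II.** The kernel $w$ for $r_0=1\ {\rm GeV}^{-1}$.

| $\kappa$ (GeV) | 1.2 | 1.3 | 1.48 | 1.65 | 1.87 | 2.2 | 3.5 | 6 |
|---|---|---|---|---|---|---|---|---|
| $w$ | 0.026 | 0.012 | $-0.001$ | $-0.003$ | 0.000 | 0.009 | 0.027 | 0.011 |

For a power of $r$, Eq. (15) gives

$$L[r^{k+2}]=r_0^{k+4}\left[\frac1{3(k+4)}+c_0+(k+2)\,c_1\right].$$

The prefactor in Eq. (11) is $4\pi(m_s+m_u)n=0.0258\ {\rm GeV}^4$, and its four terms contribute

$$L[y]=0.0277+0.0245-0.0125-0.0023=0.0374 .\tag{23}$$

The OPE thus enters only as a 7% correction to $\hat g_A$. We now neglect the integral in Eq. (17), whose size is estimated in Sec. IV.B, and obtain

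$$\hat g_K=0.671,\qquad \frac{g}{g^{(K)}(0)}=\frac{\hat g_K}{\hat g_A}=1.26\pm0.06 .\tag{24}$$

The Goldberger–Treiman discrepancy is $1-\hat g_A/\hat g_K=0.21\pm0.04$.

Near the pole, this variation corresponds to a monopole $(\Lambda^2-m_K^2)/(\Lambda^2+Q^2)$ with $\Lambda^2=1.2^{+0.3}_{-0.2}\ {\rm GeV}^2$. The Gaussian of Ref. [2] has zero slope at $Q^2=0$ and changes by only 0.1% over the same interval.

We estimate the $1/m_b$ correction from the pion vertex. Equation (17) applies with $\delta=0$, $m_u+m_d=7.4$ MeV, and zeros at $1.30$ and $1.81$ GeV. This gives $c_0=1.27$, $c_1=0.726$, $N=0.9725$ and $L=0.0026$. The static on-shell pion coupling is then $\hat g_\pi=0.522$.

The measured $g_{D^*D\pi}=16.8$ corresponds to $0.565$ in the same normalization. Linear interpolation in the inverse spin-averaged meson mass gives

$$\eta_b=1+\left(\frac{0.565}{0.522}-1\right)\frac{1.973}{5.313}=1.031 .\tag{25}$$

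The resulting pion coupling at the $b$ mass, $0.54$, agrees with the direct lattice value $0.56(3)(7)$ [8]. We apply the same factor to the kaon, with an uncertainty equal to the whole correction:

$$g=\frac{2\sqrt{M_BM_{B_s^*}}}{f_K}\,\eta_b\,\hat g_K=68.68\times1.031\times0.671=47.5 .\tag{26}$$

One consequence needs neither the OPE nor any assumption on the continuum. Equations (5), (21) and (25) fix

$$g^{(K)}(0)=37.7\pm2.3,$$

whereas the form factor of Ref. [2] gives $21.4$ at this point in our normalization. That calculation therefore underestimates the normalization required by the axial Ward identity.

## IV. Uncertainties of the method

The errors below are estimates of the usual sum-rule kind. They are not rigorous bounds.

### A. The short-distance term

Equation (11) omits radiative corrections, gluonic operators and nonfactorizable matrix elements. It also identifies the static decay constants with the physical ones. We assign an error of 50% to Eq. (23), that is $\pm0.019$. This exceeds the last two terms of the series taken together. It also exceeds the effect of varying $\bar\Lambda$ by $0.1$ GeV, or $\alpha_s$ between $0.30$ and $0.44$.

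Equation (14) has not been used and provides a check. We represent the continuum by two narrow states at the zeros of the kernel and match Eq. (13) to the OPE values

$$y(r_0)=0.0164\ {\rm GeV}^2,\qquad r_0\,y'(r_0)=0.0324\ {\rm GeV}^2 .$$

Their relative residues are $\rho_1=-3.4$ and $\rho_2=2.5$, so that $1+\rho_1+\rho_2=0.1$. Exact cancellation would require a 40% increase of the OPE term, which is within the assigned error. It would lower $g$ by 3%.

### B. The continuum

We use these residues to estimate three contributions to $\int\rho\,w$:

1. Spreading the $K(1460)$ uniformly over $1.15$–$1.81$ GeV gives a mean kernel of $0.005$ and an effect of 1.8%.
2. Moving the two resonances by 50 and 100 MeV gives 0.8%.
3. An additional state with the residue of the kaon, placed anywhere above $1.2$ GeV, gives at most 2.7%.

In quadrature, these amount to 3.3%. We assume that the nonresonant strength below $1.2$ GeV is negligible, as was found for the three-pion threshold region of the nucleon [11].

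A solvable example shows the gain from finite $r_0$. Take $\delta=0$ and $D(t)\propto\prod_n(M_n^2-t)^{-1}$, with poles at $m_K$, $1.48$, $1.87$ and $2.2$ GeV. The last pole has relative residue $-1.8$. Ignoring it in Eq. (17) causes an error of 5% for $r_0\to0$ and of 1.5% for $r_0=1\ {\rm GeV}^{-1}$.

Table III shows the dependence on $r_0$. A small radius leaves the heavy states unsuppressed, while a large one increases the weight of the OPE. The whole variation lies within the combined OPE and continuum error of $\pm0.034$ on $\hat g_K$.

**Table III.** Dependence on the matching radius.

| $r_0$ (GeV$^{-1}$) | $c_0$ | $c_1$ | $N$ | $L[y]$ | maximum of $w$ above 2 GeV | $\hat g_K$ |
|---|---|---|---|---|---|---|
| $\to0$ | – | – | 0.827 | 0.003 | unbounded | 0.641 |
| 0.5 | 3.63 | 5.12 | 0.789 | 0.014 | 0.13 | 0.658 |
| 1.0 | 1.089 | 0.563 | 0.739 | 0.037 | 0.027 | 0.671 |
| 1.5 | 0.568 | 0.171 | 0.681 | 0.066 | 0.008 | 0.685 |

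### C. Total uncertainty and comparison

**Table IV.** Relative uncertainties of $g$.

| Source | Deviation (%) |
|---|---|
| Axial charge | 5.6 |
| Short-distance term | 3.8 |
| Continuum | 3.3 |
| $1/m_b$ correction | 3.0 |
| Total | 8.1 |

Adding the entries of Table IV in quadrature, we obtain

$$\boxed{\,g_{B_s^*BK}=47.5\pm3.9\,}\tag{27}$$

or $23.8\pm1.9$ in the normalization of Ref. [2]. The same inputs give $g_{B^*B\pi}\simeq44$ and

$$\frac{g_{B_s^*BK}}{g_{B^*B\pi}}=1.08\pm0.08 .\tag{28}$$

The ratio is close to one because the Goldberger–Treiman correction compensates the factor $f_\pi/f_K$.

**Table V.** Determinations of $g_{B_s^*BK}$ for the amplitude $g\,\epsilon\cdot p_K$.

| Approach | $g_{B_s^*BK}$ | Quoted error |
|---|---|---|
| Three-point sum rule with extrapolation [2] | $21.2\pm3.4$ | 16% |
| Dyson–Schwinger model [4] | $33.3^{+4.0}_{-3.7}$ | 12% |
| This work | $47.5\pm3.9$ | 8% |

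The coupling can also be estimated by continuing a truncated $z$ expansion of the $B\to K$ form factor to the $B_s^*$ pole, where

$$\left(1-\frac{q^2}{M_{B_s^*}^2}\right)f_+(q^2)\to\frac{f_{B_s^*}\,g}{2M_{B_s^*}}.$$

The HPQCD parametrization [16] gives about $0.8$ for this limit. With $f_{B_s^*}\simeq0.23$ GeV [17], this means $g\approx38$, which is 20% below Eq. (27).

The same procedure gives $g_{B^*B\pi}\approx35$ [5], also 20% below the value from the axial charge, although the Goldberger–Treiman correction is only 2% in that case. The ratio of the two residue estimates, about $1.1$, agrees with Eq. (28). The difference is therefore common to the pion and the kaon, and we do not resolve it here. The residue estimates involve a continuation beyond the lattice data, whereas the normalization of Eq. (27) rests on the lattice axial charge and the $D^*$ width.

In conclusion, Eq. (17) replaces the fitted extrapolation of earlier three-point sum rules by an identity with a known continuum kernel, and Eq. (9) gives the large-$Q^2$ form factor. The resulting coupling is about twice that of Ref. [2], with half the relative uncertainty. The largest error comes from $\hat g_A$. Lattice calculations of this charge with a strange valence quark, and of the density $y(r)$ for $r\le0.2$ fm, would remove the two leading uncertainties.
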